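\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Sets}{\mathbf{Sets}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\dn}{{\downarrow}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title{Topos Semantics for Substitutional Necessity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textsc{Abstract.} McKinsey proposed to count $\Box A$ as true when every substitution instance of $A$ is true. This clause is circular, and Friedman's Problem 42 asks whether it can be satisfied. The known solutions are propositional. We solve the problem for first-order modal logic over an arbitrary structure, and for higher-order S4 over any structure, such as arithmetic, whose finite reducts have categorical second-order descriptions. We also prove that no solution of the propositional problem is recursively axiomatizable, and that the same holds for every intermediate logic solving Friedman's Problem 41. The Turing degrees of the logics solving Problem 42 are exactly those $\geq\mathbf{0}'$. The proofs use the frame-valued semantics of modality in a topos.
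\end{quote}

\section*{Introduction}

On an account that goes back to Bolzano, a sentence is logically true if it remains true however its non-logical vocabulary is replaced. McKinsey \cite{mckinsey} suggested reading the necessity operator in this way. An assignment $v$ of truth values to sentences should then satisfy
\begin{equation}\label{S}
v(\Box A)=1 \quad\text{iff}\quad v(\sigma A)=1 \text{ for every substitution } \sigma .
\end{equation}
If the substituted expressions may themselves contain $\Box$, this is not a recursive definition, since $\sigma A$ may contain $\Box A$. Friedman \cite[Problem 42]{friedman} asked whether \eqref{S} has a solution in propositional logic, and whether it has more than one. His Problem 41 is the intuitionistic analogue. The intermediate logics that solve it are the structurally complete ones with the disjunction property.

Prucnal \cite{prucnal} obtained solutions of both problems from Medvedev's logic, and Bacon and Fine \cite{baconfine} gave another proof. Two recent developments have changed the picture. Almeida and Knudstorp \cite{ak}, and independently Pawlowski \cite{pawlowski}, showed that Medvedev's logic is not recursively axiomatizable. And uniqueness fails: Feng and Zhang \cite{fengzhang} found infinitely many solutions of Problem 42, while further solutions of Problem 41 appear in \cite{nonunique1,nonunique2}.

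This leaves two questions. The first is whether \eqref{S} can be satisfied in a language with quantifiers, which is where the substitutional account of logical truth has its main use. The second is whether some solution other than Medvedev's can be axiomatized. We know of no earlier answer to either. Cresswell \cite{cresswell} and Grossi \cite{grossi} use versions of the substitutional reading to obtain completeness theorems for familiar calculi. Bacon \cite{bacon20} studies the higher-order principle $\Box A(\bar c)\leftrightarrow\forall\bar x\,A(\bar x)$, whose right-hand side ranges over the entities of a model rather than the expressions of the language.

Our starting point is the semantics of Awodey, Kishida and Kotzsch \cite{akk}. They interpret the type of propositions in a topos by a frame $H$ other than the subobject classifier, and they obtain $\Box$ from the canonical map $\Omega\to H$ and its right adjoint. We use two instances of this idea. In the topos of actions of the monoid of substitutions, \eqref{S} says that a certain map into $H$ preserves $\Box$. Every solution is thereby a model, and reasoning in that model shows that none is axiomatizable. In toposes of presheaves on trees, the same construction interprets all higher types, and these models supply our solutions for quantified languages. Monoid actions have also been used to model substitution by Bacon \cite{bacon19}.

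The first section sets up the problem and shows that Medvedev's solution cannot be carried over to first-order logic. The second introduces the finite frames that we use instead. The third proves existence for first- and higher-order logic (Theorem \ref{Exist}). The last proves non-axiomatizability and determines the possible Turing degrees (Theorems \ref{Hard} and \ref{Degrees}). We assume the basic facts about Kripke models and refer to \cite{akk} for presheaf semantics. A \emph{p-morphism} is a map of Kripke frames that sends the set of points seen by $x$ onto the set seen by the image of $x$. It need not be surjective.

\section{Substitutional valuations in a topos}

We consider three modal languages.
\begin{itemize}
\item $\Lg_0$ is propositional, with countably many letters.
\item $\Lg_1$ is first-order, with identity and countably many predicate letters of each arity $n\geq0$.
\item $\Lg_\omega$ is the higher-order language of \cite{akk} over one basic type of individuals. Its non-logical constants are countably many of the type $\mathsf P$ of propositions and of each type $\mathsf P^A$. They include the letters of $\Lg_1$.
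\end{itemize}
A \emph{substitution} replaces each non-logical constant by a closed term of the same type and language. In $\Lg_1$ this means that an $n$-ary letter is replaced by a formula with at most $x_1,\dots,x_n$ free. The substitutions of a language form a monoid $M$, where $\tau\sigma$ means first $\sigma$, then $\tau$.

The \emph{pattern} of a tuple $\bar a$ is the conjunction $\varepsilon(\bar x)$ of the equations and inequations that it satisfies.

\begin{mydef}
A \emph{valuation} is a map from sentences to $\{0,1\}$ that respects the Boolean connectives. It is \emph{substitutional} if it satisfies \eqref{S}, and its \emph{logic} is then $\{A\mid v(\Box A)=1\}$.

Let $\fA$ be a structure for the letters of $\Lg_1$. A \emph{substitutional satisfaction relation} over $\fA$ is a relation $\fA\models A[\bar a]$ for formulas of $\Lg_1$ that obeys Tarski's clauses and
\begin{equation}\label{Sat}
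\fA\models\Box A[\bar a]\quad\text{iff}\quad
\fA\models\sigma A[\bar b]\ \text{ for all $\sigma$ and all $\bar b$ with the pattern of $\bar a$.}
\end{equation}
\end{mydef}

Thus the form of a statement about individuals records which of them are equal, and nothing else about them (cf.\ \cite{fine78}). On sentences, \eqref{Sat} is \eqref{S}.

The forgetful functor $\Sets^M\to\Sets$ is the inverse image of a surjective geometric morphism. The associated frame $H$ is the set of all subsets of $M$, with the action $\sigma\cdot U=\{\tau\mid\tau\sigma\in U\}$. The subobject classifier $\Omega\subseteq H$ consists of the left ideals, and the induced modality is
\[
\Box U=\{\sigma\mid\tau\sigma\in U\text{ for all }\tau\}.
\]
Sentences form an $M$-set. A valuation $v$ therefore has an equivariant transpose with values in $H$, namely $\hat v(A)=\{\sigma\mid v(\sigma A)=1\}$.

Similarly, let $M$ be the monoid of intuitionistic propositional substitutions. An intermediate logic $L$ is a sub-$M$-set of the formulas, classified by the map $\chi(A)=\{\sigma\mid\sigma A\in L\}$ into $\Omega$. Recall that $L$ is \emph{structurally complete} if $A\to B\in L$ whenever every substitution that sends $A$ into $L$ also sends $B$ into $L$. It has the \emph{disjunction property} if $A\lor B\in L$ implies $A\in L$ or $B\in L$.

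\begin{lem}\label{Transpose}
A valuation $v$ is substitutional iff $\hat v$ preserves $\Box$. An intermediate logic is structurally complete and has the disjunction property iff $\chi$ preserves the Heyting operations.
\end{lem}

\begin{proof}
We have $\sigma\in\hat v(\Box A)$ iff $v(\Box\sigma A)=1$, and $\sigma\in\Box\hat v(A)$ iff $v(\tau\sigma A)=1$ for all $\tau$. This gives the first claim. The map $\chi$ always preserves $\bot$ and $\land$, and preservation of $\lor$ is the disjunction property. Finally, $\sigma\in\chi(A)\Rightarrow\chi(B)$ iff $\tau\sigma A\in L$ implies $\tau\sigma B\in L$ for all $\tau$. So preservation of implication is structural completeness.
\end{proof}

Write $\sigma\Vdash A$ for $\sigma\in\hat v(A)$, respectively $\sigma\in\chi(A)$. By the lemma, a solution of either problem makes $M$ a Kripke model in which $\sigma$ sees the worlds $\tau\sigma$. Equivariance reads
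\[
\tau\Vdash\sigma A\quad\text{iff}\quad\tau\sigma\Vdash A .
\]

A \emph{Medvedev frame} consists of the nonempty subsets of a finite set, each seeing its own subsets. The solution of \cite{prucnal,baconfine} has the modal logic of these frames, and so contains Grzegorczyk's axiom. With quantifiers this is no longer possible.

\begin{prop}\label{Grz}
Suppose that some relation of $\fA$ is not defined by a disjunction of patterns. Then every substitutional satisfaction relation over $\fA$ falsifies an instance of $\Box(\Box(B\to\Box B)\to B)\to B$.
\end{prop}

\begin{proof}
Let $R$ name that relation, and let $B$ be the first-order sentence saying that $R$ is defined by one of the finitely many disjunctions of patterns. Then $B$ is false. It suffices to show that every world $\sigma\nVdash B$ sees a world forcing $B\land\neg\Box B$.

Choose a nullary letter not occurring in $\sigma B$, and let $q$ be that letter or its negation, whichever is false in $\fA$. Let $\tau$ replace each letter $S$ of $\sigma B$ by $S\land q$. By \eqref{Sat}, the extension of a formula beginning with $\Box$ is invariant under all permutations of the domain. So is the empty extension of $S\land q$. Hence the extension of $\tau\sigma(R)$ is invariant, and $\tau\sigma\Vdash B$. A further substitution making $q$ a tautology turns $\tau\sigma B$ into an equivalent of $\sigma B$. So $\tau\sigma\nVdash\Box B$.
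\end{proof}

\section{Frames from finite posets}

Proposition \ref{Grz} suggests frames with proper clusters. Feng and Zhang \cite{fengzhang} add clusters to Medvedev frames in their proof of non-uniqueness. We place them at the join-irreducible elements of a finite distributive lattice, so that taking a union never creates a new cluster. Without the clusters, such lattices again give Medvedev's logic \cite{grilletti}.

\begin{mydef}
Let $P$ be a nonempty finite poset, and call its minimal elements \emph{atoms}. The Kripke frame $F(P)$ has a \emph{plain} point $(X,0)$ for each nonempty downset $X\subseteq P$, and a \emph{marked} point $(\dn a,1)$ for each non-atom $a$. The point $(X,i)$ \emph{lies over} $X$, and it sees $(Y,j)$ iff $Y\subseteq X$.
\end{mydef}

The final points are the $(\{a\},0)$ with $a$ an atom. The subframe generated by a point over $X$ is $F(X)$. If $P$ is an antichain, $F(P)$ is a Medvedev frame.

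The following lemma gives a single definition of a map into $F(P)$ that works in every model on every such frame.

\begin{lem}\label{Retract}
For each $P$ there are formulas $\eta_z$ of $\Lg_0$, for $z\in F(P)$, in letters $\bar q,s$, with the following properties.
\begin{enumerate}
\item In any model on any $F(Q)$, each point $x$ satisfies $\eta_z$ for exactly one $z=h(x)$, and $h:F(Q)\to F(P)$ is a p-morphism.
\item If $h(x)$ lies over $\dn a$ for a non-atom $a$, then $h(x)$ is marked iff $s$ holds at $x$.
\item There is a model on $F(P)$, with $s$ true exactly at the marked points, in which $h$ sends the points over $P$ to points over $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose satisfiable Boolean formulas $\alpha_a(\bar q)$, for $a\in P$, that are exclusive and exhaustive. The \emph{label} of a point is the $a$ for which it satisfies $\alpha_a$. For each $a$ choose an atom $a^-\leq a$. For an atom $a$ put
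\[
\delta_a=\Diamond\Box\bigvee_{b^-=a}\alpha_b .
\]
For a non-atom $a$ put, recursively,
\begin{align*}
\psi_a&=\alpha_a\land\Box\bigvee_{b\leq a}\alpha_b\land\bigwedge_{b<a}\delta_b,\\
\mu_a&=\psi_a\land\Box\bigl(\psi_a\to\Diamond(\psi_a\land s)\land\Diamond(\psi_a\land\neg s)\bigr),\\
\delta_a&=\Diamond\mu_a .
\end{align*}
Fix a model on $F(Q)$. Say that $e\in Q$ \emph{witnesses} $a\in P$ in either of two cases:
\begin{itemize}
\item both are atoms, and $\delta_a$ holds at $(\{e\},0)$;
\item neither is an atom, both points over $\dn e$ satisfy $\mu_a$, and exactly one of them satisfies $s$.
\end{itemize}

We claim that $\delta_a$ holds over $X$ iff $X$ contains a witness for $a$. For atoms this holds because every point sees a final point. For non-atoms, a witness clearly suffices. Conversely, suppose a point over $X$ sees a point $y$ satisfying $\mu_a$. Among the $\psi_a$-points seen by $y$, take one lying over a minimal set. It sees a point satisfying $\psi_a\land s$ and one satisfying $\psi_a\land\neg s$. By minimality both belong to its cluster, which therefore lies over $\dn e$ for a non-atom $e\in X$. Both inherit the second conjunct of $\mu_a$ from $y$, so $e$ witnesses $a$.

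Let $g(X)$ be the set of elements with a witness in $X$. Then $g$ preserves unions, and
\begin{equation}\label{Wit}
g(\dn e)=\dn a\quad\text{whenever $e$ witnesses $a$.}
\end{equation}
Indeed, an atom of $Q$ witnesses exactly one element, which is an atom. For a non-atom, $\mu_a$ implies $\delta_b$ for all $b\leq a$. If conversely $\delta_b$ holds over $\dn e$, some visible point has a label $c$ with $c=b$ or $c^-=b$. By $\psi_a$ we have $c\leq a$, so $b\leq a$.

It follows that $g(X)$ is a nonempty downset whenever $X$ is. For $x$ over $X$, let $h(x)$ be the point over $g(X)$ determined by condition 2. Each condition $h(x)=z$ is expressed by a Boolean combination $\eta_z$ of $s$ and the $\delta_a$.

The map $h$ preserves accessibility. Suppose that $Y\subseteq g(X)$ is a nonempty downset, and choose a witness $e_a\in X$ for each $a\in Y$. If $Y=\dn a$ for a non-atom $a$, the two points over $\dn e_a$ map to the two points over $Y$. Otherwise there is one point over $Y$, and by \eqref{Wit} it is the image of the plain point over $\bigcup_{a\in Y}\dn e_a$. Thus $h$ is a p-morphism.

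For 3, label the points over each $X$ by a maximal element of $X$, and let $s$ hold at the marked points. All labels visible from $\dn a$ are then $\leq a$, and the visible points with label $a$ are those over $\dn a$. By induction each $a$ witnesses itself. Hence $g(P)=P$.
\end{proof}

\section{Substitutional valuations from geometric models}

Fix one of the three languages, $\Lg$, and a structure $\fA$ for its first-order letters, with nonempty domain $D$. For $\Lg_0$, take $D$ to be a singleton, so that $\fA$ is a truth assignment. For $\Lg_\omega$ we assume:
\begin{itemize}
\item[$(\ast)$] each reduct of $\fA$ to finitely many letters is characterized up to isomorphism by a second-order sentence.
\end{itemize}

Let $G$ be the group of all permutations of $D$. In $F(Q)$, replace each marked point $(\dn a,1)$ by a family of mutually accessible worlds $(\dn a,\pi)$, for $\pi\in G$. The group acts on these by multiplication and fixes the plain worlds, so it preserves each cluster. A \emph{symmetric model} assigns to each world $w$ of such a frame a structure on $D$, in such a way that the structure at $\pi w$ is the image under $\pi$ of the structure at $w$.

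To interpret higher types we unravel the model, duplicating successors as in the study of bisimulation invariance \cite{jw}. Fix an infinite cardinal $\kappa\geq|G|$. Let $T(w)$ be the tree of finite sequences
\[
(w_0,i_1,w_1,\dots,i_n,w_n),\qquad w_0=w,\quad i_j<\kappa,\quad w_{j-1}\text{ sees }w_j,
\]
ordered by extension. Such a node carries the structure at $w_n$. Take the geometric model of \cite[\S4]{akk} given by $\Sets^{|T(w)|}\to\Sets^{T(w)}$, with the constant presheaf $D$ as the type of individuals and the letters interpreted by these structures. We say that a formula \emph{holds at} $w$ if it is forced at the root.

Restriction to the nodes above a given node is restriction to an open subtopos, and preserves the interpretation of all types and terms. Those nodes form a copy of $T(w_n)$. So the forcing clauses of \cite{akk} give the usual Kripke clauses at $w$ for the connectives, the individual quantifiers and $\Box$. Predicate variables range over arbitrary families of relations, so a non-modal second-order sentence has its standard meaning in the structure at $w$.

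The interpretation is invariant under isomorphisms. Hence $A[\bar a]$ holds at $w$ iff $A[\pi\bar a]$ holds at $\pi w$. This has three consequences:
\begin{itemize}
\item The truth value of a sentence depends only on the underlying point of $F(Q)$.
\item Reinterpreting the letters by closed terms yields another symmetric model.
\item If $\varepsilon$ is the pattern of $\bar a$, then at every world
\begin{equation}\label{Dere}
\Box A[\bar a]\quad\text{iff}\quad\Box\forall\bar x\,(\varepsilon\to A).
\end{equation}
\end{itemize}

The \emph{base letters} for a poset $P$ are a copy $\dot R$ of each first-order letter $R$, a nullary letter $\dot m$, and a nullary letter $\dot a$ for each $a\in P$. The \emph{base model} $\fB(P)$ is the following symmetric model. The letter $\dot a$ holds over $X$ iff $a\in X$. At a world $(\dn a,\pi)$, the letter $\dot m$ is true and $\dot R$ denotes $\pi R^{\fA}$. At a plain world, $\dot m$ is false and each $\dot R$ is empty.

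\begin{mydef}
Let $\theta$ be a non-modal sentence in a finite set $\Sigma$ of first-order letters. A symmetric model for the base letters has \emph{shape} $(P,\theta)$ if there is a p-morphism $h$ from its frame to $F(P)$ such that, at each world $w$ with $h(w)=(X,j)$:
\begin{itemize}
\item $\dot a$ holds iff $a\in X$, and $\dot m$ holds iff $j=1$;
\item the relations $\dot R$, for $R\in\Sigma$, satisfy $\theta$ if $j=1$ and are empty if $j=0$.
\end{itemize}
\end{mydef}

Of course $\fB(P)$ has this shape whenever $\theta$ is true in $\fA$.

\begin{lem}\label{Transfer}
Let $B$ be a sentence of $\Lg$ in the base letters for $P$, and let $\Sigma$ consist of the $R$ such that $\dot R$ occurs in $B$. There is a non-modal sentence $\theta$ of $\Lg$ in $\Sigma$, true in $\fA$, such that across all models of shape $(P,\theta)$ the truth value of $B$ at $w$ depends only on $h(w)$.
\end{lem}

\begin{proof}
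First let $\Lg$ be $\Lg_0$ or $\Lg_1$. For each subformula $C$ of $B$ and each $z\in F(P)$ we define a non-modal formula $C_z$. Replace $\dot a$ and $\dot m$ by their truth values at $z$. Replace $\dot R$ by $R$ if $z$ is marked, and by $\bot$ otherwise. Leave equations, connectives and quantifiers unchanged. Let $(\Box C)_z$ be the disjunction of those patterns $\varepsilon(\bar x)$ in the free variables of $C$ for which
\[
\fA\models\forall\bar x\,(\varepsilon\to C_{z'})\quad\text{for all $z'$ seen by $z$.}
\]
Let $\theta$ decide, as $\fA$ does, all the finitely many sentences $\forall\bar x\,(\varepsilon\to C_{z'})$ and $B_{z'}$. For plain $z'$ these sentences contain no letters, and so have the same value in every structure on $D$.

In a model of shape $(P,\theta)$, induction shows that $C[\bar a]$ holds at $w$ iff $C_{h(w)}[\bar a]$ holds in the structure at $w$, reading $R$ as $\dot R$. For the modal step, \eqref{Dere} and the induction hypothesis show that $\Box C[\bar a]$ holds at $w$ iff $\forall\bar x\,(\varepsilon\to C_{h(w')})$ holds at every $w'$ seen by $w$. Each of these sentences has the same value there as in $\fA$, and the points $h(w')$ are exactly those seen by $h(w)$. This completes the induction. In particular, $B$ holds at $w$ iff $\fA\models B_{h(w)}$.

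Now let $\Lg=\Lg_\omega$, and let $\theta$ characterize the reduct $\fA|\Sigma$. The \emph{colour} of a world $w$ consists of $h(w)$ and the $\Sigma$-structure at $w$. By symmetry and the p-morphism condition, the colours seen by $w$ are exactly the pairs $(z,\mathfrak C)$ such that $h(w)$ sees $z$, and $\mathfrak C$ is a copy of $\fA|\Sigma$ on $D$ if $z$ is marked and has empty relations if $z$ is plain. A node ending in $w$ has exactly $\kappa$ immediate successors of each of these colours.

Suppose that $w$ and $w'$ belong to two such models and have the same image in $F(P)$. Replacing $w'$ by some $\pi w'$, we may assume that they have the same colour. A colour-preserving isomorphism $T(w)\cong T(w')$ can then be built level by level. It preserves all letters of $B$, and hence the truth value of $B$.
\end{proof}

\begin{thm}\label{Exist}
Let $\fA$ be a structure for the letters of $\Lg_1$.
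\begin{enumerate}
\item There is a substitutional satisfaction relation over $\fA$.
\item If $\fA$ satisfies $(\ast)$, there is a substitutional valuation for $\Lg_\omega$ that makes all theorems of classical higher-order S4 true, and agrees with $\fA$ on all non-modal second-order sentences in its letters.
\end{enumerate}
\end{thm}

\begin{proof}
We construct a substitutional valuation for $\Lg$. A \emph{presentation} is a pair $(P,\iota)$, where $\iota$ assigns to each non-logical constant a closed term of $\Lg$, of the same type, in the base letters for $P$. Call a sentence $A$ \emph{valid} if $\iota A$ holds throughout $\fB(P)$ for every presentation. Since $(P,\iota\sigma)$ is again a presentation, validity is preserved by substitution.

\emph{The valuation.} Let $S$ be a nonempty finite set of presentations. Let $P_S$ be the disjoint union of their posets, with a new top element $t$. For each summand $P$ put $\beta_P=\bigwedge_{a\notin P}\neg\dot a$, and define
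\[
\iota_S(c)=\lambda x.\ \bigvee_{(P,\iota)\in S}\bigl(\beta_P\land\iota(c)(x)\bigr)\ \lor\ \bigl(\dot t\land\dot c(x)\bigr).
\]
The last disjunct is omitted unless $c$ is a first-order letter, and $x$ is omitted if $c$ has type $\mathsf P$.

The worlds over downsets of a summand $P$ form a generated copy of $\fB(P)$. There $\iota_S(c)$ and $\iota(c)$ are necessarily coextensive, and so equal by the modalized extensionality principles of \cite{akk}. The world $r_S=(P_S,\mathrm{id})$ sees all these copies. At $r_S$, each $\iota_S(R)$ has the extension $R^{\fA}$.

Choose an ultrafilter on the set of all such $S$ that contains, for each presentation, the set of those $S$ to which it belongs. Put
\[
v(A)=1\quad\text{iff}\quad\iota_SA\text{ holds at $r_S$ in $\fB(P_S)$ for almost all $S$.}
\]
This is a valuation. If $A$ is valid, then $v(\Box A)=1$, and $v(\sigma A)=1$ for all $\sigma$. If $A$ is not valid, then almost every $r_S$ sees a world refuting $\iota_SA$, so $v(\Box A)=0$. To prove \eqref{S}, it remains to find a false instance of a sentence $A$ that is not valid.

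\emph{The false instance.} Let $\iota A$ fail in $\fB(P)$ at a world with underlying point $z_0$. Passing to a generated submodel, and replacing the discarded letters $\dot a$ by $\bot$, we may assume that $z_0$ lies over $P$. Take $\Sigma$ and $\theta$ from Lemma \ref{Transfer} for $B=\iota A$.

Choose nullary letters $\bar q,s_0$ outside $\Sigma$. Let $s'$ be $s_0$ or $\neg s_0$, so chosen that $s'$ is true in $\fA$ iff $z_0$ is marked. Let $\eta'_z$ result from the formula $\eta_z$ of Lemma \ref{Retract} by putting $s'\land\theta$ for $s$. Translate the base letters for $P$ back into $\Lg$ by
\[
\rho(\dot a)=\bigvee_{(X,j)\,:\,a\in X}\eta'_{(X,j)},\qquad
\rho(\dot m)=\bigvee_{z\text{ marked}}\eta'_z,\qquad
\rho(\dot R)(\bar x)=\rho(\dot m)\land R(\bar x).
\]
Then $\sigma=\rho\iota$ is a substitution of $\Lg$.

For any $S$, the sentences $\iota_S(\bar q)$ and $\iota_S(s'\land\theta)$ define a propositional model on $F(P_S)$, and so a p-morphism $h$ to $F(P)$. A world is sent to a marked point only if it satisfies $\iota_S\theta$. Therefore, interpreting the base letters for $P$ in $\fB(P_S)$ by $\iota_S\rho$ gives a model of shape $(P,\theta)$.

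Every subset of $F(P)$ is defined by a Boolean combination of $\dot m$ and the $\dot a$. So there is a presentation $(P,\iota')$ with $\iota'(R)=\dot R$ for $R\in\Sigma$, with $\iota'(s')$ equivalent to $\dot m$, and with $\bar q$ interpreted as in Lemma \ref{Retract}(3). In it, $s'\land\theta$ holds exactly at the marked worlds. Suppose $S$ contains this presentation. Then $r_S$ sees a world whose image under $h$ lies over $P$, so $h(r_S)$ lies over $P$. By Lemma \ref{Retract}(2) and the choice of $s'$, we have $h(r_S)=z_0$. Lemma \ref{Transfer} now shows that $\iota_S\rho\iota A$ fails at $r_S$. Thus $v(\sigma A)=0$, and $v$ is substitutional.

\emph{The two assertions.} For $\Lg=\Lg_\omega$, the remaining claims of 2 hold at every $r_S$, by the soundness theorem of \cite{akk} and because the letters have there the extensions given by $\fA$. So they hold for $v$.

For $\Lg=\Lg_1$, put $\fA\models A[\bar a]$ iff $\iota_SA[\bar a]$ holds at $r_S$ for almost all $S$. By \eqref{Dere}, the extension at $r_S$ of a formula beginning with $\Box$ is defined by a disjunction of patterns. There are finitely many of these, so that extension is constant on a set in the ultrafilter. By induction the same is true of every formula. Hence Tarski's clauses, including the one for quantifiers, pass to the limit. Finally, $\fA\models\Box A[\bar a]$ iff $v(\Box\forall\bar x\,(\varepsilon\to A))=1$. By \eqref{S} this holds iff $\forall\bar x\,(\varepsilon\to\sigma A)$ is true for every $\sigma$, which is \eqref{Sat}.
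\end{proof}

\begin{exam}
Let $\fA$ be the natural numbers with the graphs of addition and multiplication, the other letters being empty. Then $(\ast)$ holds. A first-order sentence with an infinite model has an arithmetically definable one on $\mathbb N$, by the arithmetized completeness theorem (cf.\ \cite[\S72]{kleene}). So for a non-modal first-order sentence $A$ without identity, $\Box A$ is true in either part of the theorem iff $A$ is a theorem of the predicate calculus. The operator $\Box$ thus extends ordinary logical truth to a language that contains $\Box$ itself.
\end{exam}

\begin{rem}
The valuation in part 2 is a limit of valuations given by worlds of full presheaf models. We do not claim that it is given by a single such world. Also, only $\Box$ is read substitutionally: we do not claim that every true existential sentence has a closed term as a witness.
\end{rem}

\section{Complexity of the propositional solutions}

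We return to the model $M$ of Lemma \ref{Transpose}. Let $L$ be either the logic of a substitutional valuation for $\Lg_0$, or a structurally complete intermediate logic with the disjunction property. We treat both cases together. Until the end of the proof of Theorem \ref{Hard}, displayed connectives are intuitionistic. In the modal case an intuitionistic formula stands for its G\"odel translation, while substitutions range over the whole modal language. In both cases, $A\to B\notin L$ iff some world forces $A$ but not $B$.

A \emph{partition} is a finite family of intuitionistic formulas that are classically satisfiable, exclusive and exhaustive. An \emph{end} is a substitution $c$ whose values contain no letters. Then $\tau c=c$ for all $\tau$, so forcing at $c$ is that of a one-point model and is determined by a truth assignment. The ends seen by $\sigma$ are the $c\sigma$ with $c$ an end.

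A \emph{Medvedev model} is a Medvedev frame with a persistent interpretation of the letters. The next lemma uses the substitution familiar from the theorems of Levin and Prucnal; see \cite{prenosil}.

\begin{lem}\label{Realize}
Every point of a Medvedev model satisfies the same formulas as some world of $M$. Consequently, if $A$ is intuitionistic and $\sigma\Vdash A$, then $\sigma A$ holds throughout every Medvedev model.
\end{lem}

\begin{proof}
We may assume that the point is the root $\{1,\dots,n\}$. Take a partition $\alpha_1,\dots,\alpha_n$, and let $f(\sigma)$ be the set of $i$ such that $\sigma$ sees an end forcing $\alpha_i$. This set is nonempty, it decreases along accessibility, and $f(\mathrm{id})$ is the root. Moreover, $\sigma\Vdash\neg\alpha_i$ iff $i\notin f(\sigma)$.

Given a nonempty $Y\subseteq f(\sigma)$, choose ends $c_i$ with $c_i\sigma\Vdash\alpha_i$ and a partition $(\gamma_i)$, both indexed by $Y$. Put $\tau(q)=\bigvee_{i\in Y}(\gamma_i\land c_i(q))$. The ends seen by $\tau$ have exactly the truth assignments of the $c_i$, so $f(\tau\sigma)=Y$. Thus $f$ is a p-morphism. The formula
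\[
\mu(p)=\bigvee_{X\models p}\ \bigwedge_{i\notin X}\neg\alpha_i
\]
is forced at $\sigma$ iff $p$ holds at $f(\sigma)$. Hence $\mathrm{id}\Vdash\mu A$, that is $\mu\Vdash A$, iff $A$ holds at the root. For the last claim, persistence gives $\mu\sigma\Vdash A$, and so $\mu\Vdash\sigma A$.
\end{proof}

We use the fact that the set of finite sets of Wang tiles that tile some torus is $\Sigma^0_1$-complete \cite{gk,jeandel}. Reducing this problem to Medvedev's logic is the idea of \cite{ak,pawlowski}. For an arbitrary $L$ we have no finite model property, and must extract a finite tiling from a substitution instead.

\begin{thm}\label{Hard}
The logic of every substitutional valuation for $\Lg_0$ is $\Pi^0_1$-hard. So is every structurally complete intermediate logic with the disjunction property. None of these logics is recursively axiomatizable.
\end{thm}

\begin{proof}
Fix a finite set of tiles. There will be four \emph{sorts}: $0,1$ for columns and $2,3$ for rows. Write $i'$ for the other sort of the same kind as $i$. Take a partition $\alpha_0,\dots,\alpha_3$ in two letters, and put
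\[
N_i=\neg\alpha_i,\qquad O_J=\bigwedge_{i\notin J}N_i .
\]
In a Medvedev model each element has the sort determined by its singleton, and $O_J$ holds at $X$ iff all elements of $X$ have sorts in $J$. We omit braces in subscripts.

Take further letters $d,e_i,u_i$, and $t_k$ for each tile $k$. Let $E=\bigwedge_i(O_i\to d\lor\neg d)$. Let $A$ be the conjunction of the formulas
\begin{gather}
E\land O_{ij}\to\bigvee_kt_k,\label{A1}\\
(O_{ii'}\to e_i)\land(O_{ij}\to t_k)\land(O_{i'j}\to t_l)\to N_i\lor N_{i'}\lor N_j,\label{A2}\\
(e_i\to N_i\lor N_{i'})\to N_i\lor u_{i'} .\label{A3}
\end{gather}
Here $i$ is any sort and $j\notin\{i,i'\}$. In \eqref{A2}, the pair $(k,l)$ ranges over the tiles such that $l$ may not follow $k$, horizontally if $i\in\{0,1\}$ and vertically otherwise. Let $B=\bigvee_i(O_i\to u_i)$. We show that $A\to B\notin L$ iff some torus can be tiled.

\emph{From a tiling to a refutation.} We may assume that both sides of the torus are even. Take the Medvedev frame on its set of columns and rows, sorted by parity. Each of the two letters in the $\alpha_i$ holds at a set iff it holds at all its singletons. At a set $X$, let
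\begin{itemize}
\item $d$ hold iff $X$ is a singleton;
\item $e_i$ hold iff each element of sort $i'$ in $X$ is the successor of each element of sort $i$ in $X$;
\item $u_i$ hold iff $X$ omits an element of sort $i$;
\item $t_k$ hold iff every cell whose column and row are in $X$ carries $k$.
\end{itemize}
These conditions are persistent. The formula $E$ holds iff $X$ has at most one element of each sort, which gives \eqref{A1}. Correctness of the tiling gives \eqref{A2}. If the conclusion of \eqref{A3} fails at $X$, then $X$ contains an element of sort $i$ together with its successor, and this pair refutes the premise. Finally, the set of all elements of sort $i$ refutes $O_i\to u_i$. So the root satisfies $A$ but not $B$, and Lemma \ref{Realize} applies.

\emph{From a refutation to a finite model.} Let $\sigma\Vdash A$ and $\sigma\nVdash B$. The \emph{bare model} on a finite set of truth assignments is the Medvedev model in which each singleton $\{c\}$ carries the assignment $c$, and all letters are false at all other points.

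Let $Q$ be the finite set of letters in $\sigma A$ and $\sigma B$. Let $C$ be the set of truth assignments that are false outside $Q$; we also regard them as ends. Let $K$ be obtained from the bare model on $C$ by interpreting each letter $p$ as $\sigma(p)$. By Lemma \ref{Realize}, $A$ holds throughout $K$. An element $c$ has sort $i$ in $K$ iff $c\sigma\Vdash\alpha_i$.

Since $\sigma\nVdash B$, there are $\rho_i$ with $\rho_i\sigma\Vdash O_i$ and $\rho_i\sigma\nVdash u_i$. Any end seen by $\rho_i$ gives, on $Q$, an assignment of sort $i$. So every sort occurs in $C$.

\emph{Every element has a successor.} Let $c\in C$ have sort $i$. We claim that $e_i$ holds in $K$ at $\{c,c'\}$ for some $c'$ of sort $i'$. Write $\rho=\rho_{i'}$, take a letter $s$ that occurs in no $\rho(q)$ with $q\in Q$, and put
\[
\tau(q)=(\neg\neg s\land\rho(q))\lor(\neg s\land c(q)).
\]
Substituting $\top$ for $s$ makes $\tau$ equivalent to $\rho$ on $Q$, and substituting $\bot$ makes it equivalent to $c$. Hence $\tau\sigma$ forces neither $u_{i'}$ nor $N_i$. It forces \eqref{A3}, so there is a substitution $\nu$ such that $\nu\tau\sigma$ forces $e_i$ but neither $N_i$ nor $N_{i'}$. Choose ends $a,b$ with
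\[
a\nu\tau\sigma\Vdash\alpha_i,\qquad b\nu\tau\sigma\Vdash\alpha_{i'} .
\]
The end $a\nu$ makes $s$ false. Otherwise $a\nu\tau$ would agree with $a\nu\rho$ on $Q$, contrary to $\rho\sigma\Vdash O_{i'}$. The end $b\nu$ makes $s$ true. Otherwise $b\nu\tau$ would agree on $Q$ with $c$, which has sort $i$. So on $Q$ the end $a\nu\tau$ agrees with $c$, and $b\nu\tau$ agrees with some $c'\in C$ of sort $i'$.

By Lemma \ref{Realize}, $\nu\tau\sigma(e_i)$ holds at the root of the bare model on the assignments of $a$ and $b$. In this model $\nu(s)$ is false at one final point and true at the other. Hence $\nu(\neg s)$ and $\nu(\neg\neg s)$ both fail at the root, and so does every $\nu\tau(q)$. Interpreting each $q\in Q$ as $\nu\tau(q)$ therefore gives exactly the bare model on $\{c,c'\}$. Its root satisfies $\sigma(e_i)$, which proves the claim.

\emph{The tiling.} Since $C$ is finite, following successors gives a cycle of columns and a cycle of rows. For a column $c$ and a row $r$, the point $\{c,r\}$ of $K$ satisfies $E$, because its subsets of a single sort are final. By \eqref{A1} it satisfies some $t_k$. Place one such tile $k$ at $(c,r)$.

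Suppose that $c'$ follows $c$, and that $(c,r)$ and $(c',r)$ carry $k$ and $l$. Let $i$ and $j$ be the sorts of $c$ and $r$. By persistence, $\{c,c',r\}$ satisfies the three premises displayed in \eqref{A2}. It does not satisfy the conclusion, so $l$ may follow $k$ horizontally. The same argument applies vertically, and we have tiled a torus.
\end{proof}

For Problem 42, this lower bound is the only restriction on the Turing degree.

\begin{thm}\label{Degrees}
Fix a truth assignment to the letters of $\Lg_0$. The Turing degrees of the logics of the substitutional valuations extending it are exactly the degrees $\mathbf d\geq\mathbf 0'$.
\end{thm}

\begin{proof}
One inclusion is Theorem \ref{Hard}. For $n\geq2$, let $P_n$ have atoms $a_1,\dots,a_n$, pairwise incomparable elements $b_1,\dots,b_n$ with $a_j<b_i$ iff $j\neq i$, and a top element. For $I\subseteq\{2,3,\dots\}$, let $\mathcal P_I$ consist of the nonempty finite disjoint unions of single points and downsets of the $P_n$ with $n\in I$. Let $L_I$ be the modal logic of the frames $F(P)$ with $P\in\mathcal P_I$.

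Repeat the construction of Theorem \ref{Exist} for $\Lg_0$, using only presentations over $\mathcal P_I$, with one change in the gluing. Add $t$ as an isolated point, let $r_S$ be the plain point over $P_S$, and take the last disjunct of $\iota_S(p)$ to be $\dot t$ or $\bot$ according as $p$ is assigned true or false. Then $P_S\in\mathcal P_I$, and $r_S$ still sees all summands and carries the given assignment. The class is closed under nonempty downsets, so the rest of the proof is unchanged. Every subset of $F(P)$ is definable from the base letters, so the resulting logic is $L_I$.

From $n$ one can compute a Jankov--Fine formula $\chi_n$, which is refutable on a finite preorder iff some point-generated subframe maps p-morphically onto $F(P_n)$ \cite{fine74}. We claim that $\chi_n\notin L_I$ iff $n\in I$. One direction is immediate. For the other, let $F(Q)$ map onto $F(P_n)$, where $Q\in\mathcal P_I$.

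A point that sees a preimage of a two-point cluster sees a two-point cluster mapped onto it: take a visible preimage over a minimal set. So some cluster over a set $\dn e$ maps onto the root cluster. It sees further two-point clusters, mapped onto those over the $\dn b_i$. Thus $\dn e$ is a copy of some $P_m$ with $m\in I$. The final points give a surjection $f:\{1,\dots,m\}\to\{1,\dots,n\}$. For each $i$, the cluster over some $\dn b_j$ maps onto the cluster over $\dn b_i$. Comparing the final points that they see, we find that $f$ maps the complement of $\{j\}$ onto the complement of $\{i\}$. So every fibre of $f$ is a singleton, and $n=m\in I$.

It follows that $I\leq_TL_I$. Also $\emptyset'\leq_TL_I$ by Theorem \ref{Hard}, and the complement of $L_I$ is recursively enumerable in $I$. Hence
\[
I\oplus\emptyset'\ \leq_T\ L_I\ \leq_T\ I' .
\]
By Friedberg's theorem \cite{friedberg}, for every $\mathbf d\geq\mathbf0'$ there is a set $I$ such that both $I\oplus\emptyset'$ and $I'$ have degree $\mathbf d$.
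\end{proof}

\end{document}
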